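\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\bbR{{\mathbb R}}
\def\bbP{{\mathbb P}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{Sharp exponents for the continuous unit distance problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{28A80, 52C10}
\keywords{unit distance problem, dimension, incidences}

\begin{abstract}
We count the pairs at distance $1+O(\delta)$ in a $\delta$-net of an $\alpha$-dimensional subset of $\bbR^d$. For $0<\alpha\le1$ the optimal exponent is $7\alpha/4$ in $\bbR^3$ and $3\alpha/2$ in $\bbR^2$. For $d\ge4$ the trivial exponent $2\alpha$ is optimal only in the range of the Lenz example, and we find the optimal exponent on an interval beyond that range.
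\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

How many pairs at distance one can there be among $n$ points of $\bbR^d$? This question of Erd\H os \cite{E} is still open for $d=2$ and $d=3$. In the plane the maximum exceeds $n^{1.014}$ for arbitrarily large $n$ (see \cite{Al}, \cite{Sa}), and a power improvement of the bound $O(n^{4/3})$ of \cite{SST} has been announced in \cite{O1}. In $\bbR^3$ Zahl \cite{Z} proved the bound $O(n^{295/197+\epsilon})$. For $d\ge4$, Lenz's example of two orthogonal circles gives $\approx n^2$ pairs.

D.~Oberlin and R.~Oberlin \cite{OO} studied a continuous version of the question. Let $K\subset\bbR^d$ be compact and let $K_\delta$ be its $\delta$-neighborhood. Assume the condition of Katz and Tao \cite{KT} at all scales:
\begin{equation}\label{alphaset}
|K_\delta\cap B(x,r)|\le C(K)\,(r/\delta)^\alpha\delta^d,\qquad x\in\bbR^d,\ 0<\delta\le r.
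\end{equation}
(Here $|\cdot|$ denotes Lebesgue measure or cardinality.) The object of interest is $D=\{(k_1,k_2)\in K^2:|k_1-k_2|=1\}$. Put
\[
D^\delta=\big\{(k_1,k_2)\in K_\delta^2:\big||k_1-k_2|-1\big|\le2\delta\big\},\qquad
\gamma(K)=\limsup_{\delta\to0}\frac{\log(\delta^{-2d}|D^\delta|)}{\log(1/\delta)},
\]
and let $g_d(\alpha)$ be the supremum of $\gamma(K)$ over all $K$ satisfying \eqref{alphaset}.

In \cite{OO} the function $g_d$ is introduced through the Hausdorff dimension of $D$. But the quantity estimated there, both in the upper bounds and in the planar examples, is $|D^\delta|$, and so we have built it into the definition. The Hausdorff and upper Minkowski dimensions of $D$ are at most $\gamma(K)$. Thus all our upper bounds hold for those dimensions too. Our lower bounds concern $\gamma(K)$ unless we say otherwise.

Trivially $g_d(\alpha)\le2\alpha$. It is shown in \cite{OO} (see also \cite{EIT}) that $g_d(\alpha)=2\alpha-1$ for $\alpha\ge(d+1)/2$, and that $g_d(\alpha)\le\alpha+(d-1)/2$ for smaller $\alpha$. The other results of \cite{OO} on $g_d$ are $g_2(\alpha)=\alpha+1/2$ for $1\le\alpha\le3/2$ and
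\begin{gather*}
g_d(\alpha)=2\alpha\quad(d\ge4,\ \alpha\le\lfloor d/2\rfloor-1),\\
\frac{3\alpha}2\le g_2(\alpha)\le\min\Big\{\frac{5\alpha}3,\frac{\alpha(2+\alpha)}{1+\alpha}\Big\}\quad(\alpha\le1),\qquad
g_3(\alpha)\le\frac{15\alpha}8 .
\end{gather*}
Ou and Taylor \cite{OT} extended these estimates to chains and trees, but we know of no later improvement for $D$ itself. The solution of Falconer's problem announced in \cite{O2} concerns the set of all distances, and does not bound the multiplicity of a single one.

For $d\ge4$ and $\lfloor d/2\rfloor-1<\alpha<(d-1)/2$, it was left open in \cite{OO} whether the trivial bound can be improved. Our first result shows that it always can. It also gives the exact value on all of that interval except a part of length at most $4/(d+1)$.

\begin{theorem}\label{high}
Let $d\ge4$, $m=\lfloor d/2\rfloor-1$, and $m<\alpha\le m+1$. Put $\kappa_0=2(\alpha-m)$ if $d$ is even and $\kappa_0=\alpha-m$ if $d$ is odd. Then
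\[
2\alpha-\frac{\kappa_0}2\le g_d(\alpha)\le2\alpha-\frac12\min\Big\{\kappa_0,\frac m{m+2}\Big\}.
\]
In particular,
\[
g_d(\alpha)=\begin{cases}\alpha+m&\text{if $d$ is even and }\alpha\le m+\frac{d-2}{2d+4},\\[2pt]
(3\alpha+m)/2&\text{if $d$ is odd and }\alpha\le m+\frac{d-3}{d+1}.\end{cases}
\]
\end{theorem}

\noindent The lower bounds come from variants of Lenz's example. Let $F_\beta\subset[0,1]$ be a compact Ahlfors regular set of dimension $\beta$, with $F_0=\{0\}$. For $\delta\le\rho\le1$, a $\delta$-net of $F_\beta$ contains $\gtrsim\delta^{-\beta}(\rho/\delta)^\beta$ pairs at distance at most $\rho$. Let $S\subset\bbR^{m+1}$ be the sphere of radius $2^{-1/2}$ about $0$. Every point of $S_1=S\times\{0\}$ is at distance one from every point of $S_2=\{0\}\times S$.

If $d=2m+3$, take $K=(S_1\cup S_2)\times F_{\alpha-m}$. Points of $S_1\times\{t\}$ and $S_2\times\{t'\}$ are at distance $1+O(\delta)$ when $|t-t'|\le\delta^{1/2}$. Hence $\gamma(K)\ge2m+\frac32(\alpha-m)$.

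If $d=2m+2$, take small caps $C_i\subset S_i$ with centers $p_i$, and let $K=(C_1\cup C_2)+F_{\alpha-m}(p_1-p_2)$. The vector $p_1-p_2$ is transverse to both caps. So \eqref{alphaset} holds, and $D$ contains a bi-Lipschitz copy of $C_1\times C_2\times F_{\alpha-m}$, which has dimension $\alpha+m$. Thus for even $d$ the exact value in Theorem \ref{high} is correct for Hausdorff dimension as well.

The next result completes the determination of $g_2$.

\begin{theorem}\label{d=2}
If $0<\alpha\le1$, then $g_2(\alpha)=3\alpha/2$.
\end{theorem}

\noindent The lower bound is from \cite{OO}; the set $F_\alpha\times\{0,1\}$ also gives it. The upper bound is the analog for unit circles of an estimate of Fu and Ren \cite{FR} for lines, and follows from the same $L^2$ argument. The three-dimensional problem is harder.

\begin{theorem}\label{d=3}
We have $g_3(\alpha)\le7\alpha/4$ for all $\alpha>0$, with equality if $\alpha\le1$. If $1\le\alpha\le2$, then $g_3(\alpha)\ge5\alpha/4+1/2$.
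\end{theorem}

\noindent The extremal example is a double helix. Let $K$ consist of the points
\[
x_\pm(s,z)=\big(\pm\tfrac12\cos s,\ \pm\tfrac12\sin s,\ \tfrac s2+z\big),\qquad s\in F_{\min\{\alpha,1\}},\ z\in F_{\max\{\alpha-1,0\}}.
\]
The maps $x_\pm$ are bi-Lipschitz on $[0,1]^2$, so \eqref{alphaset} holds. Also
\[
|x_+(s,z)-x_-(s',z')|^2=\cos^2\frac{s-s'}2+\Big(\frac{s-s'}2+z-z'\Big)^2,
\]
which is $1+O(\delta)$ when $|s-s'|\le\delta^{1/4}$ and $|z-z'|\le\delta^{3/4}$. Counting such pairs gives both lower bounds in Theorem \ref{d=3}.

These results fall short of a formula for $g_d$ in all cases. In $\bbR^3$ the interval $1<\alpha<2$ remains open. We expect $5\alpha/4+1/2$, which is correct at both endpoints, to be the answer there. For $d\ge4$ a gap remains between the range of Theorem \ref{high} and $(d+1)/2$.

The upper bounds are proved in \S\ref{proofs}. We count common neighbors as in \cite{KST} and \cite{OO}, use the two-ends reduction of Wolff \cite{W}, and recover a path from its endpoints in the spirit of Christ \cite{C}. Discretized incidence bounds for hyperplanes, under other hypotheses, can be found in \cite{PST} and \cite{CS}.

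\section{Proofs}\label{proofs}

Fix $K$ satisfying \eqref{alphaset}, and let $P=P_\delta$ be a maximal $\delta$-separated subset of $K$. Then
\begin{equation}\label{KT}
|P\cap B(x,r)|\lesssim(r/\delta)^\alpha,\qquad r\ge\delta.
\end{equation}
Call $x,y\in P$ adjacent, and write $x\sim y$, if $\big||x-y|-1\big|\le6\delta$. Let $I(\delta)$ be the number of ordered adjacent pairs. Since $|D^\delta|\lesssim\delta^{2d}I(\delta)\lesssim|D^{4\delta}|$, we have $\gamma(K)=\limsup\log I(\delta)/\log(1/\delta)$. Expanding the squares shows that if $x'\sim y\sim x\sim y'$, then
\begin{equation}\label{quad}
|x'-y'|^2=1-2(x'-x)\cdot(y'-y)+O(\delta).
\end{equation}
In particular $(x'-x)\cdot(y'-y)=O(\delta)$ if also $x'\sim y'$.

We fix a small $\epsilon>0$ and take $\delta$ sufficiently small. Implied constants may depend on $K$ and $\epsilon$. The notation $A\lessapprox B$ means $A\lesssim\delta^{-C\epsilon}B$ with $C$ depending only on $d$. In any graph, $N(x)$ is the set of neighbors of $x$ and $\deg x=|N(x)|$.

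\medskip
{\it Proof of Theorem \ref{high}:}
Put
\[
\kappa=\min\{\kappa_0,m/(m+2)\},\qquad f=\max\{m(1-\kappa),\ \alpha-\kappa(m+1)\},
\]
and note that $f\ge2\kappa$. The curvature of the sphere enters through the following lemma.

\begin{lemma}\label{hull}
If $Z\subset P$ lies within $6\delta$ of a unit sphere, then
\[
|Z|\lesssim\delta^{\kappa-f}\big(\delta^{-d}\,|\conv Z+B(0,\delta)|\big)^\kappa .
\]
\end{lemma}

\begin{proof}
By John's theorem, $Z$ lies in a box with sides $l_1\ge\dots\ge l_d\ge\delta$, where $l_1\approx\diam Z+\delta$ and $\prod l_i\approx|\conv Z+B(0,\delta)|$. Write $h=l_{m+2}$ and $V(\rho)=\prod_i\max\{1,l_i/\rho\}$.

Suppose $\rho\ge h$ and put $\sigma=\min\{\rho,l_{m+1}\}$. The part of the box in a ball $B_\rho$ of radius $\rho$ is covered by $\lesssim V(\sigma)/V(\rho)$ balls of radius $\sigma$. Moreover
\[
V(\sigma)/V(\rho)\le(\rho/\sigma)^m,\qquad V(\delta)/V(\sigma)\ge(\sigma/\delta)^{m+1}(h/\delta).
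\]
With \eqref{KT} and the definition of $f$ this gives
\begin{equation}\label{local}
|Z\cap B_\rho|\lesssim\frac{V(\sigma)}{V(\rho)}\Big(\frac\sigma\delta\Big)^\alpha
\le\Big(\frac{V(\delta)}{V(\rho)}\Big)^\kappa\Big(\frac\rho\delta\Big)^f\Big(\frac\delta h\Big)^\kappa .
\end{equation}
We claim that for some $\rho\in[h,l_1]$ the set $Z$ is covered by $n$ balls of radius $\rho$, where
\begin{equation}\label{cover}
n\lesssim(l_1/\rho)^m\quad\text{and}\quad n\lesssim V(\rho)\,h/l_1^2 .
\end{equation}
Given this, multiply \eqref{local} by the geometric mean of the two bounds, with weights $1-\kappa$ and $\kappa$. The result is $|Z|\lesssim V(\delta)^\kappa\delta^{\kappa-f}l_1^{f-2\kappa}$, which proves the lemma.

Let $c$ be a small constant. If $h\ge c\,l_1^2$, then \eqref{cover} holds with $\rho=l_1$. Otherwise, let $\Pi$ be the $(m+1)$-plane through the center of the box parallel to its $m+1$ longest sides. Let $o$ be the projection onto $\Pi$ of the center of the sphere. The projections $z$ of the points of $Z$ satisfy $|z-o|^2=R^2+O(h)$ for some constant $R^2\le1$. They form a set of diameter $\approx l_1$, and so $R\gtrsim l_1$. Thus $Z$ lies within $\rho=Ch/R$ of an $m$-sphere $\Sigma\subset\Pi$ of radius $R$, and $h\le\rho\lesssim c\,l_1$.

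Take a maximal $\rho$-separated set among the points of $\Sigma$ within $\rho$ of $Z$, and let $n$ be its size. Then $O(n)$ balls of radius $\rho$ cover $Z$. The $n$ points are centers of disjoint caps of area $\approx\rho^m$ in a ball of radius $O(l_1)$. This gives the first bound in \eqref{cover}. Two of the points are $\approx l_1$ apart, so at least half of the caps are at distance $\gtrsim l_1$ from one of these two, say $z_1$. The cone with vertex $z_1$ over those caps has $(m+1)$-dimensional volume
\[
\frac1{m+1}\int\frac{|z-z_1|^2}{2R}\,dz\gtrsim\frac{n\rho^ml_1^2}R .
\]
It lies within $O(\rho)$ of the box, so its volume is $\lesssim V(\rho)\rho^{m+1}$. As $\rho R\approx h$, this gives the second bound.
\end{proof}

Suppose now that $\gamma=\gamma(K)>2\alpha-\kappa/2$. We have $I(\rho)\lesssim\rho^{-\gamma-\epsilon}$ for all $\rho\lesssim1$, and we choose $\delta$ with $I(\delta)\ge\delta^{-\gamma+\epsilon}$. Let $n_\rho(y)$ be the number of $x\in P$ with $\big||x-y|-1\big|\le\rho$. Comparing $P_\delta$ with $P_\rho$, we find for $\delta\le\rho\lesssim1$ that
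\[
\sum_{y\in P}n_\rho(y)\lesssim(\rho/\delta)^{2\alpha}I(\rho)\lessapprox(\rho/\delta)^{\kappa/2}I(\delta).
\]
Choose an adjacent pair $(x,y)$ uniformly at random, and apply Markov's inequality for each dyadic $\rho$. With probability at least $0.9$, both $z=x$ and $z=y$ satisfy
\begin{equation}\label{tail}
\deg z\gtrsim\delta^\alpha I(\delta),\qquad n_\rho(z)\lessapprox(\rho/\delta)^{\kappa/2}\deg z\quad(\delta\le\rho\lesssim1).
\end{equation}

Put $M=100d$. Choose $x_1,\dots,x_M\in N(y)$ and $y_1,\dots,y_M\in N(x)$ uniformly and independently. Let $U$ be the convex hull of $B(0,\delta)$ and the differences $x_i-x_j$. Define $W$ in the same way from the $y_i$. Among $y,y_1,\dots,y_M$ choose the vertices of a simplex of maximal volume in their affine span. Each of the points is an affine combination of these vertices with coefficients in $[-1,1]$. The points are exchangeable, so
\begin{equation}\label{inhull}
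y-y_1\in(d+1)W
\end{equation}
except with probability $(d+1)/(M+1)$.

Put $W_0=W$, and for $1\le i\le M$ put
\[
W_i=\{v\in W_{i-1}:|(x_i-x)\cdot v|\le\delta\},\qquad
\rho_i=\max\Big\{\delta,\sup_{v\in W_{i-1}}|(x_i-x)\cdot v|\Big\}.
\]
The set $2W_{i-1}$ contains $\gtrsim\rho_i/\delta$ disjoint translates of $W_i$. Hence
\begin{equation}\label{telescope}
\prod_{i=1}^M(\rho_i/\delta)\lesssim|W|/|W_M|.
\end{equation}
Let $Y_i$ be the set of $y'\in N(x)$ which satisfy $y'-y_1\in(d+1)W$ and are adjacent to $x_1,\dots,x_i$. Then $Y_i-Y_i\subset CW_i$ by \eqref{quad}, and $y\in Y_i$ if \eqref{inhull} holds.

Condition on $x,y_1,\dots,y_M$. The sequence $(x_1,\dots,x_M,y)$ then has probability
\[
p=(\deg x)^{-1}(\deg y)^{-M}.
\]
We compare this with a second way of generating a sequence. Given $x_1,\dots,x_{i-1}$, choose a dyadic $\rho\in[\delta,C]$ uniformly. Then choose $x_i$ uniformly from the set $X_i(\rho)$ of points $x'$ which are adjacent to some point of $Y_{i-1}$ and satisfy $|(x'-x)\cdot v|\le\rho$ on $W_{i-1}$. At the end choose $y$ uniformly from $Y_M$. (Stop if one of these sets is empty.) Let $q$ be the probability that this procedure produces the actual sequence. The expectation of $q/p$ is at most $1$, so $q\le10p$ with probability at least $0.9$.

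Assume \eqref{tail} and \eqref{inhull}. Then $x_i\in X_i(\rho)$ for a dyadic $\rho\approx\rho_i$. By \eqref{quad}, each $x'\in X_i(\rho)$ has $|x'-y|=1+O(\rho)$. Thus $|X_i(\rho)|\lessapprox(\rho_i/\delta)^{\kappa/2}\deg y$, and \eqref{telescope} gives
\[
q\gtrapprox(|W_M|/|W|)^{\kappa/2}(\deg y)^{-M}|Y_M|^{-1}.
\]
The set $W_M$ contains a ball of radius $\approx\delta$. So $q\le10p$ and Lemma \ref{hull}, applied to $Y_M$, yield
\[
\deg x\lessapprox\delta^{\kappa-f-\kappa d}\big(|W|\,|W_M|\big)^{\kappa/2}.
\]
With positive probability this holds together with \eqref{tail} and the symmetric bound for $\deg y$, in which $U$ and $U_M$ replace $W$ and $W_M$.

By construction $|u\cdot v|\lesssim\delta$ on $U\times W_M$ and on $U_M\times W$. The product of the volumes of a symmetric convex body and its polar is $O(1)$. Hence $|U||W_M|\lesssim\delta^d$ and $|U_M||W|\lesssim\delta^d$, and so
\[
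\big(\delta^\alpha I(\delta)\big)^2\lesssim\deg x\,\deg y\lessapprox\delta^{2\kappa-2f-\kappa d}.
\]
Letting $\epsilon\to0$ gives $\gamma-\alpha\le f-\kappa+\kappa d/2$. The right side equals $\max\{m,\alpha-\kappa\}$ if $d=2m+2$, and $\max\{m+\kappa/2,\alpha-\kappa/2\}$ if $d=2m+3$. Since $\kappa\le\kappa_0$, it is at most $\alpha-\kappa/2$ in both cases. This contradiction completes the proof of Theorem \ref{high}.

\medskip
{\it Proof of Theorem \ref{d=2}:}
Regard $E\subset P\times P$ as a bipartite graph, and let $\|E\|$ be the $\ell^2$ operator norm of its $0$--$1$ matrix $T$. The next lemma holds in every dimension.

\begin{lemma}\label{L2}
Suppose $L\gtrsim1$ and any two distinct left vertices $x,x'$ of $E$ have at most $L|x-x'|^{-\alpha}$ common neighbors. Then $\|E\|^2\lesssim L\delta^{-\alpha}\log(1/\delta)$.
\end{lemma}

\begin{proof}
Fix a row $x$ of the symmetric matrix $TT^*$. By \eqref{KT}, the diagonal entry and each dyadic range of $|x-x'|$ contribute $\lesssim L\delta^{-\alpha}$ to the row sum.
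\end{proof}

Cover $K\subset\bbR^2$ by finitely many discs of radius $1/100$. Let $E$ be the set of adjacent pairs between two of them. Suppose $x,x'$ have common neighbors $y,y'$. Then $(x-x')\cdot(x+x'-2y)=O(\delta)$. So, unless its length is $O(\delta)$, the vector $x-x'$ is within angle $1/10$ of the perpendicular to the line of centers. The same holds for $y-y'$. Now \eqref{quad} gives $|x-x'||y-y'|\lesssim\delta$. By \eqref{KT}, Lemma \ref{L2} applies with $L\approx1$, and so $|E|\le\|E\|\,|P|\lessapprox\delta^{-3\alpha/2}$. This proves Theorem \ref{d=2}.

\medskip
{\it Proof of Theorem \ref{d=3}:}
Along a path of length three we will measure how nearly perpendicular the two consecutive planes are. If they are far from perpendicular, then fixing the ends of the path leaves a nondegenerate planar problem. If they are nearly perpendicular, then the graph is so rigid that few vertices can be reached in two steps. These two effects balance exactly.

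Choose two balls of radius $\delta^\epsilon$ with $\gtrapprox I(\delta)$ adjacent pairs $(x,y)$ between them. Consider all sets $G$ of these pairs, and all $r,s\in[\delta,2\delta^\epsilon]$, such that in the bipartite graph $G$
\[
\diam N(y)\le r\quad\text{and}\quad\diam N(x)\le s\qquad\text{for all $x$ and $y$}.
\]
Fix a triple $(G,r,s)$ maximizing $|G|/(rs)^\epsilon$. Then $|G|\gtrapprox I(\delta)$. From now on neighbors, degrees, and paths refer to $G$. With $\Delta=\delta^\alpha|G|$, our goal is
\begin{equation}\label{goal}
\Delta\lessapprox\delta^{-3\alpha/4}.
\end{equation}
By \eqref{KT} we have $\Delta^2\lesssim(rs/\delta^2)^\alpha$. We may therefore assume $rs\ge\delta^{1/2}$, and so $r,s\ge\delta^{1/2}$.

A random path is obtained by choosing an edge of $G$ uniformly and extending it by uniformly random steps. Its law is Markov and reversible, and each of its edges is uniform. A given vertex of the path has degree less than $c\Delta$ with probability $O(c)$.

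Let $c$ be a constant, and select a subset of diameter at most $cr$ from each $N(y)$. By maximality, the selected edges form a fraction at most $c^\epsilon$ of $G$. Consequently:
\begin{equation}\label{twoends}
\parbox{0.82\textwidth}{a random step from $y$ lands within $cr/2$ of a prescribed earlier vertex of the path with probability at most $c^\epsilon$.}
\end{equation}
The same holds for a step from $x$, with $s$ in place of $r$.

For a path $x_0,y,x,y_0$ put
\[
e=y-x,\quad u=x_0-x,\quad v=y_0-y,\quad\omega=u\cdot v+\tfrac14|u|^2|v|^2 .
\]
A bar will denote projection onto the plane $e^\perp$. We have $u\cdot e=\frac12|u|^2+O(\delta)$ and $v\cdot e=-\frac12|v|^2+O(\delta)$, and therefore
\begin{equation}\label{omega}
\bar u\cdot\bar v=\omega+O(\delta).
\end{equation}
Let $\theta_j=\delta^{-j\epsilon}(rs\delta)^{1/3}$. The \emph{class} of the path is the least $j\ge0$ with $|\omega|\le rs\,\theta_{j+1}$. Only $O(1/\epsilon)$ classes occur. Fix the largest $j$ for which a random path has class $j$ with probability at least $100^{-j-1}$, and put
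\[
\eta=100^{-j-1}\gtrsim1,\qquad\theta=\theta_{j+1}.
\]
Then $\delta^{1/2}\le\theta\lessapprox1$ and $rs\,\theta_0\ge\delta$. The class exceeds $j$ with probability at most $\eta/99$.

Call the path \emph{regular} if $|\omega|\le rs\theta$, $|u|\gtrsim r$, and $|v|\gtrsim s$. By \eqref{twoends} we can choose the constants so that a random path is irregular with probability at most $\eta/90$.

\begin{lemma}\label{planar}
Fix $x_0$ and $y_0$. Let $E$ be the set of $(x,y)$ such that $x_0,y,x,y_0$ is a regular path of class $j$. Then $\|E\|^2\lessapprox(\delta\theta)^{-\alpha}$.
\end{lemma}

Let $\pi(x)=\deg x/|G|$. Let $\bbP(x,x_0)$ be the probability that a random path of length two has endpoints $x$ and $x_0$, and put
\[
q(x,x_0)=\frac{\bbP(x,x_0)}{\sqrt{\pi(x)\pi(x_0)}}.
\]
Define $q(y,y_0)$ in the same way.

\begin{lemma}\label{twostep}
With probability at least $1-\eta/5$ we have $q(x,x_0)^2\gtrsim\big(s\delta^2/(r\theta)\big)^\alpha$. The same holds for $q(y,y_0)$ with $r$ and $s$ interchanged.
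\end{lemma}

We first deduce \eqref{goal}. With probability at least $\eta/2$, a random path $x_0,y,x,y_0$ is regular and of class $j$, its four vertices have degree $\gtrsim\Delta$, and
\[
q(x,x_0)\,q(y,y_0)\gtrsim(\delta^2/\theta)^\alpha .
\]
Fix $x_0,y_0$ for which the conditional probability of this event is at least $\eta/2$. Let $p$ be the conditional law of $(x,y)$. By the Markov property,
\[
p(y\,|\,x)=\bbP(y\,|\,x,x_0)=\frac1{\deg y\,\sqrt{\deg x\,\deg x_0}\;q(x,x_0)},
\]
and there is a symmetric formula for $p(x\,|\,y)$. So on our event
\[
p(x,y)=\sqrt{p(x\,|\,y)\,p(y\,|\,x)}\,\sqrt{p(x)p(y)}\lesssim\Delta^{-2}(\theta/\delta^2)^{\alpha/2}\sqrt{p(x)p(y)} .
\]
Summing over the event and using Lemma \ref{planar} gives
\[
\eta/2\lesssim\Delta^{-2}(\theta/\delta^2)^{\alpha/2}\|E\|\lessapprox\Delta^{-2}\delta^{-3\alpha/2}.
\]
This is \eqref{goal}. It remains to prove the two lemmas.

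\begin{proof}[Proof of Lemma \ref{planar}]
Suppose $(x,y),(x',y)\in E$ and put $a=x'-x$. Then $a\cdot v=O(\delta)$ by \eqref{quad}, and $a\cdot e=\frac12|a|^2+O(\delta)$. So if $|a|\ge C\delta$, then $|\bar a|\approx|a|$ and
\begin{equation}\label{cos}
|\cos\angle(\bar a,\bar v)|\lesssim|a|s+\frac\delta{|a|s}.
\end{equation}

We claim that the $E$-neighbors of $y$ are covered by $O(1)$ balls of radius $O(\theta/s)$. This is clear if $\theta\ge rs$. Otherwise, suppose $\theta/s\le|a|\le cr$ with $c$ small. By \eqref{quad}, the fixed points $x_0,y_0$ determine $u\cdot v$ up to $O(\delta)$. Subtracting the values of $\omega$ at $x$ and $x'$ therefore gives
\[
\big|2a\cdot u-|a|^2\big|=\big||u|^2-|u-a|^2\big|\lesssim r\theta/s .
\]
By \eqref{omega} and \eqref{cos}, both $\bar u$ and $\bar a$ are nearly perpendicular to $\bar v$ in the plane $e^\perp$. Hence $|a\cdot u|\ge|a||u|/2$, and the left side above is $\gtrsim|a|r$. Thus $|a|\lesssim\theta/s$. The claim follows on covering $N(y)$ by $O(1)$ sets of diameter $cr$. Symmetrically, the $E$-neighbors of each $x$ are covered by $O(1)$ balls of radius $O(\theta/r)$.

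If $j=0$, then \eqref{KT} and Schur's test give
\[
\|E\|^2\lesssim\Big(\frac\theta{s\delta}\cdot\frac\theta{r\delta}\Big)^\alpha\lessapprox(\delta\theta)^{-\alpha},
\]
because $\theta^3=\delta^{-3\epsilon}rs\delta$.

Suppose $j\ge1$. Split the neighborhood of each $y$ into $\lessapprox1$ numbered parts of diameter at most $\delta^{2\epsilon}\theta/s$. Split that of each $x$ into $\lessapprox1$ numbered parts of diameter at most $\delta^{2\epsilon}\theta/r$. Each edge receives two numbers, and this divides $E$ into $\lessapprox1$ subgraphs. It suffices to bound the norm of one of them.

In this subgraph let $x$ and $x'=x+a$ have common neighbors $y$ and $y'=y+b$. We show that
\begin{equation}\label{ab}
|a||b|\lessapprox\delta/\theta .
\end{equation}
We may assume $|a|,|b|\ge C\delta$. Since $a\cdot b$ and $b\cdot u$ are $O(\delta)$, the argument for \eqref{cos} gives
\[
|\cos\angle(\bar a,\bar b)|\lesssim|a||b|+\frac\delta{|a||b|},\qquad
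|\cos\angle(\bar b,\bar u)|\lesssim|b|r+\frac\delta{|b|r}.
\]
For vectors in a plane, $|\cos\angle(\bar u,\bar v)|$ is at most the sum of these two quantities and the one in \eqref{cos}. On the other hand $|\omega|>\delta^\epsilon rs\theta\ge\delta^{1-\epsilon}$, since the class is $j\ge1$. Using \eqref{omega}, $|a|\le r$, and $|b|\le s$, we obtain
\[
\delta^\epsilon\theta\lesssim|a|s+|b|r+\frac\delta{|a||b|}\le2\delta^{2\epsilon}\theta+\frac\delta{|a||b|}.
\]
This gives \eqref{ab}. By \eqref{KT}, the points $x,x'$ have $\lessapprox(\theta|a|)^{-\alpha}$ common neighbors, and Lemma \ref{L2} finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{twostep}]
We begin by attaching a unit vector $\ell_x$ to each $x$. Choose a random continuation $x,y,x_0$ and let $\ell_x=\bar u/|\bar u|$ (any unit vector if $\bar u=0$). If $x_0,y,x,y_0$ is regular, then \eqref{omega} shows that $\ell_x\cdot(y_0-x)=O(s\theta)$. We can therefore fix the vectors $\ell_x$ so that
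\begin{equation}\label{frame}
\ell_x\cdot(y-x)=O(s\theta)
\end{equation}
for all but a fraction $\eta/90$ of the edges $(x,y)$.

Now let $x_0,y,x,y_0$ be any regular path whose two edges at $x$ satisfy \eqref{frame}. Then $\ell_x\cdot\bar v=O(s\theta)$. By \eqref{omega}, a unit normal $n$ to the plane through $x,y,x_0$ equals $\pm\bar v/|\bar v|+O(\theta)$. Hence $\ell_x\cdot n=O(\theta)$.

Call a path $x,y,x_0$ \emph{good} if $|x-x_0|\gtrsim r$ and
\begin{equation}\label{good}
\ell_z\cdot(y-z)=O(s\theta),\qquad\ell_z\cdot n=O(\theta)\qquad(z=x,\ x_0).
\end{equation}
Extending at both ends, we see that a random path of length two is good except with probability $6\eta/90$. The main point is the following statement.
\begin{equation}\label{rigid}
\parbox{0.82\textwidth}{Fix $x_1,x_2$ with $|x_1-x_2|\gtrsim r$. The midpoints $x$ of the paths $x_1,y_1,x,y_2,x_2$ which have two good halves and satisfy $|y_1-y_2|\gtrsim s$ lie in $O(1)$ balls of radius $O(\theta/s)$.}
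\end{equation}

Assume \eqref{rigid} for the moment. Suppose that, with probability at least $\eta/10$, a random path of length two is good and has $q\le\lambda$. The halves of a random path $x_1,y_1,x,y_2,x_2$ are independent and identically distributed given $x$. So both have these properties with probability at least $\eta^2/100$. By \eqref{twoends} we can also require $|x_1-x_2|\gtrsim r$ and $|y_1-y_2|\gtrsim s$, and still have probability $\gtrsim1$. The triples which occur satisfy
\[
\bbP(x_1,x,x_2)=\sqrt{\pi(x_1)\pi(x_2)}\;q(x_1,x)\,q(x,x_2)\le\lambda^2\big(\pi(x_1)+\pi(x_2)\big).
\]
Given one endpoint, there are $\lesssim(r/\delta)^\alpha$ choices for the other. By \eqref{rigid} there are then $\lesssim(\theta/(s\delta))^\alpha$ choices for $x$. Summing gives $\lambda^2\gtrsim(s\delta^2/(r\theta))^\alpha$. Since $6/90+1/10<1/5$, the lemma follows.

We turn to \eqref{rigid}. It is trivial if $\theta\gtrsim rs$, so assume $\theta\le c\,rs$ with $c$ small. Put $\ell=\ell_x$, and choose signs so that $\ell_i=\pm\ell_{x_i}$ satisfies $\ell_i\cdot\ell>0$. We treat the four choices of signs separately, so that $\ell_1$ and $\ell_2$ are fixed.

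Let $\nu_i$ be the unit vector along the projection of $y_i-x$ onto $\ell^\perp$. Then $|\nu_1-\nu_2|\approx s$. Write $[A,B,C]$ for any vector with components $O(A)$, $O(B)$, $O(C)$ in the orthonormal basis $\ell,\ \nu_1,\ \ell\times\nu_1$. We claim that there are angles $\phi_i$ with $|\phi_i|\approx r$ such that
\begin{equation}\label{model}
\begin{aligned}
\ell_i&=\cos\phi_i\,\ell+\sin\phi_i\,\nu_i+[rs\theta,s\theta,\theta],\\
x_i-x&=\sin\phi_i\,\ell+(1-\cos\phi_i)\,\nu_i+r\,[rs\theta,s\theta,\theta].
\end{aligned}
\end{equation}
To see this, take the orthonormal basis $\tau,\nu,n$ in which $\nu$ points from $x$ to $y_i$, $n$ is normal to the plane through $x,y_i,x_i$, and $\tau\cdot\ell>0$. Let $\phi_i$ be the signed angle at $y_i$ from $x$ to $x_i$. Then
\[
x_i-x=\sin\phi_i\,\tau+(1-\cos\phi_i)\,\nu+O(r\delta)\tau+O(\delta)\nu .
\]
By \eqref{good} and $\theta^2\le rs\theta$, both $\ell-\tau$ and $\ell_i-(\cos\phi_i\,\tau+\sin\phi_i\,\nu)$ have the form $O(rs\theta)\tau+O(s\theta)\nu+O(\theta)n$. Also
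\[
\tau=[1,s\theta,\theta],\quad\nu=[s\theta,1,s],\quad n=[\theta,s,1],\quad\nu-\nu_i=O(s\theta)\ell+O(s^2\theta^2).
\]
Substituting, and using $\delta\le rs\theta$ and $\delta\le r^2$, gives \eqref{model}.

Put $t_i=\tan(\phi_i/2)$ and $Q=(1-\nu_1\cdot\nu_2)\sin\phi_1\sin\phi_2$, so that $|Q|\approx r^2s^2$. From \eqref{model} we have $\ell_1-\ell_2=[r^2,r,rs]$ and $x_1-x_2=[r,r^2,r^2s]$. Taking inner products in \eqref{model}, with $1-\cos\phi_i=t_i\sin\phi_i$, gives
\begin{align*}
\Lambda_1&:=\tfrac12\big(|\ell_1-\ell_2|^2-|x_1-x_2|^2\big)=Q(1-t_1t_2)+O(rs\theta),\\
\Lambda_2&:=(\ell_1-\ell_2)\cdot(x_1-x_2)=Q(t_1+t_2)+O(r^2s\theta),\\
\Lambda_3&:=\ell_1\cdot(x_1-x_2)=\sin(\phi_1-\phi_2)+Qt_2+O(r\theta).
\end{align*}
The numbers $\Lambda_k$ do not depend on $x$. As $c$ is small, $|\Lambda_1|\approx r^2s^2$. Therefore
\[
\tan\frac{\phi_1+\phi_2}2=\frac{\Lambda_2}{\Lambda_1}+O(\theta/s),\qquad
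\sin(\phi_1-\phi_2)+\frac{\Lambda_1t_2}{1-t_1t_2}=\Lambda_3+O(r\theta).
\]
Since $\phi_1$, $\phi_2$, and $\Lambda_1$ are small, these two equations determine $\phi_1$ and $\phi_2$ up to $O(\theta/s)$.

Finally, \eqref{model} gives $x_i-x=t_i(\ell_i+\ell)+O(r\theta)$. It also gives $|t_1-t_2|\gtrsim r$, because $|x_1-x_2|\gtrsim r$. Eliminating $\ell$, we find
\[
x=x_1+\frac{t_1}{t_2-t_1}\big((x_1-x_2)-t_2(\ell_1-\ell_2)\big)+O(r\theta).
\]
The right side changes by $O(\theta/s)$ when $t_1$ and $t_2$ do. This proves \eqref{rigid}, and so completes the proofs of Lemma \ref{twostep} and Theorem \ref{d=3}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Al} N. Alon, T. F. Bloom, W. T. Gowers, D. Litt, W. Sawin, A. Shankar, J. Tsimerman, V. Wang, and M. M. Wood, \emph{Remarks on the disproof of the unit distance conjecture}, arXiv:2605.20695.

\bibitem{C} M. Christ, \emph{Convolution, curvature, and combinatorics: a case study}, Internat. Math. Res. Notices (1998), 1033--1048.

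\bibitem{CS} M. Cs\"ornyei and D. M. Stull, \emph{Hyperplane incidences and distance sets in higher dimensions}, arXiv:2609.38742.

\bibitem{E} P. Erd\H os, \emph{On sets of distances of $n$ points}, Amer. Math. Monthly \textbf{53} (1946), 248--250.

\bibitem{EIT} S. Eswarathasan, A. Iosevich, and K. Taylor, \emph{Fourier integral operators, fractal sets, and the regular value theorem}, Adv. Math. \textbf{228} (2011), 2385--2402.

\bibitem{FR} Y. Fu and K. Ren, \emph{Incidence estimates for $\alpha$-dimensional tubes and $\beta$-dimensional balls in $\bbR^2$}, arXiv:2111.05093.

\bibitem{KT} N. H. Katz and T. Tao, \emph{Some connections between Falconer's distance set conjecture and sets of Furstenburg type}, New York J. Math. \textbf{7} (2001), 149--187.

\bibitem{KST} T. K\H ov\'ari, V. T. S\'os, and P. Tur\'an, \emph{On a problem of K. Zarankiewicz}, Colloq. Math. \textbf{3} (1954), 50--57.

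\bibitem{OO} D. Oberlin and R. Oberlin, \emph{Unit distance problems}, Amer. J. Math. \textbf{137} (2015); arXiv:1209.6537.

\bibitem{O1} OpenAI, \emph{A power saving for planar unit distances}, preprint, 2026.

\bibitem{O2} OpenAI, \emph{The Falconer distance conjecture in all dimensions}, preprint, 2026.

\bibitem{OT} Y. Ou and K. Taylor, \emph{Finite point configurations and the regular value theorem in a fractal setting}, arXiv:2005.12233.

\bibitem{PST} T. Pham, C.-Y. Shen, and N. P. M. Tri, \emph{A discretized point-hyperplane incidence bound in $\bbR^d$}, arXiv:2304.09464.

\bibitem{Sa} W. Sawin, \emph{An explicit lower bound for the unit distance problem}, arXiv:2605.20579.

\bibitem{SST} J. Spencer, E. Szemer\'edi, and W. T. Trotter, \emph{Unit distances in the Euclidean plane}, in Graph Theory and Combinatorics, Academic Press, 1984, 293--303.

\bibitem{W} T. Wolff, \emph{An improved bound for Kakeya type maximal functions}, Rev. Mat. Iberoamericana \textbf{11} (1995), 651--674.

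\bibitem{Z} J. Zahl, \emph{Breaking the $3/2$ barrier for unit distances in three dimensions}, arXiv:1706.05118.

\end{thebibliography}

\end{document}
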